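\documentclass[a4paper,reqno,oneside]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Su}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\bk}{\mathbf k}
\newcommand{\bA}{\overline A}
\newcommand{\rmm}{\mathrm m}
\newcommand{\rmg}{\mathrm g}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Spanning trees in random graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a connected labelled graph on $n$ vertices, drawn uniformly among those that embed in a fixed closed surface of Euler characteristic $\chi$, has on average
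$$s\, n^{-\chi/4}\kappa^{n}(1+o(1))$$
spanning trees. The surface may be orientable or not, and $\kappa\approx 3.30$ does not depend on it. We also show that a graph drawn proportionally to its number of spanning trees has a giant 3-connected component, whose size has Gaussian fluctuations of order $\sqrt{n\log n}$. The proofs rest on a Tauberian argument that carries estimates from maps to graphs.
\end{abstract}
\maketitle

\section{Introduction}

Spanning trees are well understood for maps, that is, for graphs given together with a cellular embedding. Mullin~\cite{Mullin} counted planar maps with a distinguished spanning tree. Walsh and Lehman~\cite{WL} and Bender, Canfield and Robinson~\cite{BCR} extended his result to other surfaces. More recently, Albenque, Fusy and Salvy~\cite{AFS} treated the 2-connected planar case and described the largest block of a random tree-rooted planar map.

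Counting graphs is harder, because a graph may have exponentially many embeddings. Let $\Su$ be a closed connected surface of Euler genus $h=2-\chi$, and let $\cC^{\Su}_n$ be the set of connected simple graphs on $\{1,\dots,n\}$ that embed in $\Su$. Then
\begin{equation}\label{eq:uniform}
|\cC_n^{\Su}|\sim d_{\Su}\, n^{5h/4-7/2}\,\gamma^n\, n!,\qquad d_{\Su}>0,\quad \gamma\approx 27.227 .
\end{equation}
For the sphere this is the theorem of Gim\'enez and Noy~\cite{GN}. Its extension to other surfaces is due to Chapuy, Fusy, Gim\'enez, Mohar and Noy~\cite{CFGMN} and to Bender and Gao~\cite{BG}.

Ehrenm\"uller and Ru\'e~\cite{ER} determined the expected number of spanning trees of a random connected series-parallel graph, and found that it is purely exponential. Series-parallel graphs have no 3-connected components. They asked for the corresponding result for planar graphs, and identified the lack of information on spanning trees in 3-connected maps as the obstacle.

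\subsection*{Our results.}
We solve this problem on every surface.

\begin{theorem}\label{thm:main}
Let $\Su$ be a closed connected surface of Euler characteristic $\chi$. Let $X_n$ be the number of spanning trees of a uniformly random element of $\cC^{\Su}_n$. Then
$$\Ex[X_n]= s_{\Su}\, n^{-\chi/4}\,\kappa^n\,(1+o(1)),$$
where $s_{\Su}>0$, and where $\kappa\approx 3.30$ does not depend on $\Su$.
\end{theorem}

Thus the expectation is purely exponential only on the torus and on the Klein bottle. Theorem~\ref{thm:main} follows from an analogue of~\eqref{eq:uniform} for graphs with a distinguished spanning tree. To state it, recall that the number $\epsilon_j$ of rooted one-vertex maps on $\Su$ with $j$ edges satisfies
\begin{equation}\label{eq:onevertex}
\epsilon_j\sim \epsilon_{\Su}\, j^{3(h-1)/2}\,4^j
\end{equation}
with $\epsilon_{\Su}>0$, see~\cite{BCR,BC}. For the orientable surface of genus $g$ one has $\epsilon_{\Su}=1/(12^g g!\sqrt\pi)$.

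\begin{theorem}\label{thm:count}
There are positive constants $c_0$, $c_1$ and $\rho\approx 0.01112$ such that, for every closed connected surface $\Su$ of Euler genus $h$, the number of pairs formed by a graph in $\cC_n^{\Su}$ and one of its spanning trees is
$$c_0\,c_1^{h}\,\epsilon_{\Su}\; n^{3h/2-4}\,\rho^{-n}\,n!\,(1+o(1)).$$
\end{theorem}

The proof also describes the graphs that are responsible for the expectation.

\begin{theorem}\label{thm:structure}
Draw $G_n$ from $\cC_n^{\Su}$ with probability proportional to its number of spanning trees. Let $E_n$ be the number of edges of its largest 3-connected component. There are constants $m,\varsigma>0$, not depending on $\Su$, such that
$$\frac{E_n-n/m}{\sqrt{n\log n}}$$
converges in distribution to a centred Gaussian of variance $\varsigma^2$. With probability tending to one, all other 3-connected components are planar and have $o(n)$ vertices, and $\diam(G_n)=o(n)$.
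\end{theorem}

The overall route is that of~\cite{BG,CFGMN}: one descends from maps to 3-connected maps, forgets the embedding when the face-width is large, and climbs back to graphs. In those papers the descent is an algebraic change of variables. With spanning trees it is a transcendental change of two variables, with logarithmic singularities. We never continue it analytically. Instead we observe that the coefficients for maps and for graphs are two Gaussian smoothings of the same non-negative array, which counts 3-connected maps. Since the Fourier transform of a Gaussian has no zeros, the first smoothing determines the second, as in Wiener's Tauberian theorem. The criticality conditions for graphs are then deduced from those for maps by a short comparison. No numerical computation enters the proofs.

The two kinds of decorated networks that we use come from~\cite{ER}. The probabilistic reading of such decompositions appears in~\cite{AB,Stufler}, and the scale $\sqrt{n\log n}$ was found for blocks of tree-rooted planar maps in~\cite{AFS}.

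\subsection*{Organisation.}
Section~\ref{sec:prel} contains the decompositions and a cutting lemma, and Section~\ref{sec:analytic} the Tauberian argument. In Section~\ref{sec:maps} we estimate the number of spanning trees in 3-connected maps. Section~\ref{sec:planar} treats planar networks and planar graphs. The three theorems are proved in Section~\ref{sec:surfaces}, and Section~\ref{sec:concluding} lists some questions.

\section{Combinatorial Preliminaries}\label{sec:prel}

\subsection*{Notation.}
We write $\tau(G)$ for the number of spanning trees of a connected graph $G$. Such a tree uses $k(G)=|V(G)|-1$ edges and omits $l(G)=|E(G)|-k(G)$ edges. We put
$$\beta_h=\frac{3h}2-4,\qquad w_n^{\Su}=\frac1{n!}\sum_{G\in\cC^{\Su}_n}\tau(G).$$
The relation $\preceq$ is coefficientwise inequality. The subscripts $a$, $b$ and $x$ denote partial derivatives. Constants called $C$ may change from line to line.

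Maps may have loops and multiple edges, and are considered up to all homeomorphisms of the surface. A map is \emph{rooted} by choosing a flag, so a map $G$ with $e\ge 1$ edges has $4e/|\Aut G|$ rootings. For $h\geq1$, the \emph{face-width} is the least number of points in which a non-contractible closed curve meets the graph.

\subsection*{Graph decompositions}
A \emph{core} is a simple 3-connected map with at least four vertices, which has face-width at least 3 if $h\ge1$. Put
$$T^{\Su}(a,b)=\sum_{K\text{ core on }\Su}\frac{\tau(K)}{|\Aut K|}\,a^{k(K)}b^{l(K)},$$
and write $T$ for this series on the sphere. An automorphism of a core is determined by its action on vertices, so $T^{\Su}$ is also an exponential generating function of labelled cores. By Euler's formula and the bound on the minimum degree, cores satisfy $k/2\le l\le 2k+3h$.

A \emph{network} is a connected graph with two ordered poles that becomes 2-connected and planar when an edge is added between the poles. For graphs, networks are simple and their other vertices are labelled. For maps, a network is a rooted 2-connected planar map with at least two edges, minus its root edge. We use the following known facts.

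\begin{theorem}\label{thm:topology}
Let $\Su$ have Euler genus $h\ge1$.
\begin{enumerate}
\item[(i)] {\rm(\cite{BGRW,RV})} The maps on $\Su$ of face-width at least $3$ are obtained, each in a unique way, from a core by replacing the edges by networks and then inserting a possibly empty rooted planar map in every corner. The map and its core have the same face-width.
\item[(ii)] {\rm(\cite{RV}, \cite[Section 5.5]{MT})} If a connected graph embeds in $\Su$ with face-width at least $3$, then one of its 3-connected components embeds as a core on $\Su$, and all the others are planar.
\item[(iii)] {\rm(\cite{RV,ST})} There is $f_0=f_0(h)$ such that a 3-connected graph embedded in $\Su$ with face-width at least $f_0$ has no other embedding in $\Su$.
\end{enumerate}
\end{theorem}

On the sphere, uniqueness of the embedding is Whitney's theorem. We also use that an embedding of a connected graph in a surface of least possible Euler genus is cellular~\cite{MT}.

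Following~\cite{ER}, we decorate networks in two ways. A \emph{joining} network carries a spanning tree. A \emph{separating} network carries a spanning forest with two components, one for each pole. If the edges of $K$ are replaced by networks, a spanning tree of the result amounts to a spanning tree of $K$, a joining network on each of its edges, and a separating network on each other edge.

Let $a$ and $b$ count joining and separating networks, and let $\tilde a$ and $\tilde b$ count those that are not series compositions. In a separating series composition exactly one factor separates. Hence, for maps and for graphs alike,
\begin{equation}\label{eq:series}
a=\frac{\tilde a}{1-\tilde a},\qquad b=\frac{\tilde b}{(1-\tilde a)^2}.
\end{equation}
The series networks are therefore counted by $a-\tilde a=\Sigma_b$ and $b-\tilde b=\Sigma_a$, where
$$\Sigma(a,b)=\frac{a^2b}{1+a}.$$
A network that is neither an edge nor a series or parallel composition comes from a planar core with a deleted root edge. For graphs, the joining and separating networks of this kind are counted by $2T_b(a,b)$ and $2T_a(a,b)$. For maps the factor is $4$ instead of $2$.

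\subsection*{Cutting along a short curve}
The next lemma adapts the cutting argument of~\cite{CFGMN} to spanning trees. It applies in two settings, with arbitrary fixed $u,v,\rho>0$:
\begin{itemize}
\item maps, with weight $\tau(G)u^{k(G)}v^{l(G)}/|\Aut G|$ and size $|E(G)|$;
\item connected labelled graphs, with weight $\tau(G)\rho^n/n!$ and size $n=|V(G)|$.
\end{itemize}

\begin{lemma}\label{lem:cut}
Let $\Su$ have Euler genus $h\geq1$. Suppose that on every surface of Euler genus $h'<h$ the objects of size $n$ have total weight $O(n^{\beta_{h'}})$, and that this total is $o(n^{\beta_{h'}+1})$ when each weight is multiplied by the diameter. Then, for fixed $f$, the objects of size $n$ with a cellular embedding in $\Su$ of face-width at most $f$ have total weight $o(n^{\beta_h})$.
\end{lemma}

\begin{proof}
Given such an embedded $G$, take a shortest non-contractible cycle of the vertex--face incidence graph. It is a simple closed curve through at most $f$ vertices. Cut along it, duplicating these vertices. Close each boundary circle with a disc that contains a new vertex, the \emph{apex}, joined to all vertices on the circle. The result $G'$ is cellularly embedded, and it is simple if $G$ is. Its size is $n+O(1)$, and $G$ is recovered from $G'$, the apices and a bounded amount of information.

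To recover $G$ we identify at most $f$ pairs of vertices and then delete the apices. The deletion does not increase $\tau$. Identifying two vertices of a connected graph multiplies $\tau$ by their effective resistance, which is at most their distance. There are three cases.

If the curve is one-sided, then $G'$ lies on a surface of Euler genus $h-1$ and has one apex. Each pair is at distance at most $2$, so $\tau(G)\le 2^f\tau(G')$. There are $O(n)$ choices for the apex. The total weight is $O(n^{1+\beta_{h-1}})=O(n^{\beta_h-1/2})$.

If the curve is two-sided and non-separating, then $G'$ lies on a surface of Euler genus $h-2$ and has two apices. After the first identification all other pairs are at distance at most $4$. Hence $\tau(G)\le4^f\diam(G')\tau(G')$, and the total weight is $o(n^{2+\beta_{h-2}+1})=o(n^{\beta_h})$.

If the curve is separating, then $G'$ has two components $G_1,G_2$ with one apex each. They lie on surfaces of Euler genera $h_1,h_2\ge1$ with $h_1+h_2=h$, and $\tau(G)\le4^f\tau(G_1)\tau(G_2)$. Each exponent $\beta_{h_i}+1$ is either $-3/2$ or non-negative. So the total weight is at most
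\[
C\sum_{h_1+h_2=h}\ \sum_{n_1+n_2=n+O(1)}n_1^{\beta_{h_1}+1}n_2^{\beta_{h_2}+1}=O(n^{\beta_h-1/2}).\qedhere
\]
\end{proof}

\section{Analytic Background}\label{sec:analytic}

For a power series $f(z)$ put $[f]=\lim_n n^3[z^n]f$, whenever this limit exists and is finite. Dominated convergence gives $[fg]=f(1)[g]+g(1)[f]$. We also need a special case of a theorem of Chover, Ney and Wainger.

\begin{theorem}[\cite{CNW}]\label{thm:cnw}
Suppose that $f$ has non-negative coefficients, that $[f]>0$, and that $f$ has no zero in the closed unit disc. Then $[1/f]=-[f]/f(1)^2$.
\end{theorem}

Call a pair of integer random variables $\xi\ge1$, $\eta\ge0$ \emph{admissible} if both have span $1$ and
$$\Ex[\xi^2;\xi\le y]\sim \sigma_1\log y,\qquad \Ex[\eta^2;\eta\le y]\sim \sigma_2\log y\qquad(y\to\infty)$$
with $\sigma_1,\sigma_2>0$. Their means $m_1,m_2$ are then finite. The pair has \emph{cubic tails} if $n^3\Prob(\xi=n)$ and $n^3\Prob(\eta=n)$ have positive finite limits $t_1$ and $t_2$. This implies admissibility.

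For $\bk=(k,l)\in\mathbb N^2$, let $S_\bk$ be a sum of $k$ copies of $\xi$ and $l$ copies of $\eta$, all independent. Put $|\bk|=k+l$ and $L(\bk)=m_1k+m_2l$. Throughout, $\bk$ stays in a fixed \emph{cone} $k\le C(l+1)$, $l\le C(k+1)$. We set $\omega_N=\sqrt{N\log N}$ for $N\ge2$, and $\omega_N=1$ otherwise. Given $\theta\in(0,1)$, put
$$m=\theta m_1+(1-\theta)m_2,\qquad \sigma^2=\tfrac12\big(\theta\sigma_1+(1-\theta)\sigma_2\big),$$
and let $\varphi$ be the centred Gaussian density of variance $\sigma^2$.

\begin{lemma}\label{lem:sums}
Let $(\xi,\eta)$ be admissible, and write $N=|\bk|$ and $L=L(\bk)$.
\begin{enumerate}
\item[(a)] If $N\to\infty$ and $k/N\to\theta$, then $\omega_N\Prob(S_\bk=n)-\varphi((n-L)/\omega_N)\to0$ uniformly in $n$.
\item[(b)] We have $\Prob(S_\bk=n)\le C\omega_N^{-1}(1+|n-L|/\omega_N)^{-3/2}$.
\item[(c)] Fix $\varepsilon>0$, and call the sum \emph{uneven} if some set of at most $N^{3/4}$ summands has total more than $\varepsilon N$. Then $\Prob(S_\bk=n,\text{ uneven})=o(1/\omega_N)$ uniformly in $n$.
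\item[(d)] If the tails are cubic, then $\Prob(S_\bk=n)\le CNn^{-3}$ whenever $L\le n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The truncated second moment of $\xi$ is slowly varying. So $\xi$ is in the domain of attraction of the normal law, with norming $(\frac12\sigma_1k\log k)^{1/2}$, and similarly for $\eta$. Gnedenko's local limit theorem~\cite[Theorem 4.2.1]{IL} applies to both partial sums, and convolving gives~(a).

Split the summands into two groups, each containing about half of the copies of $\xi$ and half of those of $\eta$. By the local limit theorem, the sum of either group takes any given value with probability $O(1/\omega_N)$. Hence, for any event $\mathcal E$ that depends on one group only,
\begin{equation}\label{eq:halves}
\Prob(S_\bk=n,\ \mathcal E)\le C\,\Prob(\mathcal E)/\omega_N .
\end{equation}
For (b) we may assume $y=|n-L|\ge\omega_N$. If $S_\bk=n$, one group deviates from its mean by at least $y/2$. Dyadic summation gives $\Ex[\xi;\xi>y]=O(y^{-1}\log y)$, and likewise for $\eta$. Truncate at $y$, and use Chebyshev's inequality for the small parts and Markov's for the large ones. The deviation has probability $O(Ny^{-2}\log y)=O((\omega_N/y)^{3/2})$, so~\eqref{eq:halves} gives (b).

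If the sum is uneven and $N$ is large, then in one group the summands larger than $N^{1/8}$ have total at least $\varepsilon N/4$. This has probability $o(1)$ by Markov's inequality, so~\eqref{eq:halves} gives (c).

In (d), the probability that $S_\bk=n$ and some summand exceeds $n/20$ is $O(Nn^{-3})$. The summands truncated at $n/20$ have total variance $O(n\log n)$. By Bennett's inequality, their sum exceeds its mean by $n/2$ with probability $O((n^{-1}\log n)^{10})$.
\end{proof}

A \emph{box at scale $N$} is a square of side $\omega_N$ centred at a point $\bk$ with $|\bk|=N$. Let $\mu$ be a non-negative measure on a cone, and put $\Delta(\bk)=\big|k-\theta|\bk|\big|$. We say that $\mu$ is \emph{confined}, with slope $\theta$ and index $\beta$, if
\begin{equation}\label{eq:confined}
\mu\{\bk\in Q:\Delta(\bk)\ge d\}\le \frac{C\,\omega_NN^\beta}{1+d^2/N}
\end{equation}
for all $d\ge0$ and all boxes $Q$ at scale $N\ge1$. In this case define measures on $\mathbb R$ by
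$$\nu_N(I)=\omega_N^{-1}N^{-\beta}\,\mu\{\bk:|\bk|\in N+\omega_NI\}.$$
We call $\mu$ \emph{regular with constant} $c>0$ if moreover $\nu_N$ converges vaguely to $c$ times Lebesgue measure. A measure $\mu'\le\mu$ is \emph{negligible} if $\mu'(Q)=o(\omega_NN^\beta)$ uniformly over boxes at scale $N$. Finally, put
$$P_n^+(\mu)=\sum_{L(\bk)>n/2}\mu(\bk)\Prob(S_\bk=n),\qquad P_n^-(\mu)=\sum_{L(\bk)\le n/2}\mu(\bk)\Prob(S_\bk=n).$$
Regularity does not refer to $(\xi,\eta)$. This is why the next proposition lets us pass from one pair to another.

\begin{proposition}\label{prop:transfer}
Let $\mu$ be confined with slope $\theta$ and index $\beta$, and let $(\xi,\eta)$ be admissible.
\begin{enumerate}
\item[(i)] The measure $\mu$ is regular with constant $c$ if and only if $P_n^+(\mu)\sim c\,m^{-\beta-1}n^\beta$. In that case, if $\bk$ is drawn proportionally to the terms of $P_n^+(\mu)$, then $(|\bk|-n/m)/\omega_n$ tends to a centred Gaussian of variance $\sigma^2/m^3$.
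\item[(ii)] Negligible measures and uneven sums contribute $o(n^\beta)$ to $P_n^+(\mu)$.
\item[(iii)] We have $P_n^-(\mu)=o(n^\beta)$ if $\beta=-1$, and also if $\beta>-3$ and the tails are cubic. If $\beta=-3$ and the tails are cubic, then $n^3P_n^-(\mu)\to\sum_\bk\mu(\bk)(kt_1+lt_2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\xi\ge1$, the non-zero terms of $P_n^+$ have $|\bk|$ of order $n$. Cover this region by a grid of squares of side $\omega_n$. The linear forms $L$ and $k-\theta|\bk|$ are independent. So for each $j_1,j_2\geq 0$ there are $O(1)$ squares on which $|n-L|/\omega_n=j_1+O(1)$ and $\Delta/\omega_n=j_2+O(1)$. By~\eqref{eq:confined} and Lemma~\ref{lem:sums}(b), they contribute at most
$$Cn^\beta(1+j_1)^{-3/2}(1+j_2)^{-2}.$$
This bound is summable. Up to an arbitrarily small multiple of $n^\beta$, we may therefore keep a bounded number of squares. Together with Lemma~\ref{lem:sums}(c), this proves (ii).

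In the remaining squares, the points with $\Delta\ge n^{1/2}(\log n)^{1/4}$ have mass $o(\omega_nn^\beta)$. At the other points $L(\bk)=m|\bk|+o(\omega_n)$, and Lemma~\ref{lem:sums}(a) applies. Suppose that $\nu_N\to\nu$ vaguely along some sequence, fix $t\in\mathbb R$, and take $n=\lfloor m(N+t\omega_N)\rfloor$. We obtain
\begin{equation}\label{eq:smoothing}
N^{-\beta}P_n^+(\mu)\longrightarrow\int\varphi\big(m(t-s)\big)\,\nu(ds).
\end{equation}
If $\mu$ is regular, take $N=n/m$ and $t=0$. This gives the estimate in (i), and restricting $s$ to an interval gives the limit law.

Conversely, assume the estimate in (i). By~\eqref{eq:confined} we have $\limsup_N\nu_N([s,s+1])\le C$ for all $s$. So the $\nu_N$ are vaguely relatively compact, and each limit $\nu$ is a tempered distribution. By~\eqref{eq:smoothing}, the convolution of $\nu-c\,ds$ with a Gaussian vanishes identically. Taking Fourier transforms gives $\nu=c\,ds$, which completes (i).

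For (iii), note that $\mu\{N\le|\bk|\le2N\}=O(N^{\beta+1})$. If $\beta=-1$, Lemma~\ref{lem:sums}(b) gives $P_n^-=O(\omega_n^{1/2}n^{-3/2})=o(1/n)$. If $\beta>-3$, Lemma~\ref{lem:sums}(d) gives $P_n^-=O(n^{-3}\log n+n^{\beta-1})$. If $\beta=-3$, then $\sum|\bk|\mu(\bk)$ is finite. For fixed $\bk$ the product rule gives $n^3\Prob(S_\bk=n)\to kt_1+lt_2$, and we conclude by Lemma~\ref{lem:sums}(d) and dominated convergence.
\end{proof}

Given a series $F=\sum f_{k,l}a^kb^l$ and a point $(a,b)$, we write $\mu_F(k,l)=f_{k,l}a^kb^l$. Differentiating $F$ multiplies this measure by $k/a$ or $l/b$ and translates it by a unit vector. Hence $\mu_F$ is regular with index $\beta$ and constant $c$ if and only if $\mu_{F_a}$ is regular with index $\beta-1$ and constant $c\theta/a$. The same holds for $\mu_{F_b}$, with constant $c(1-\theta)/b$.

\section{Spanning trees in 3-connected maps}\label{sec:maps}

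In this section $p\in(0,1)$ is arbitrary. Edges in the distinguished tree have weight $uz$ and the other edges have weight $vz$, where
$$u=p^2/4,\qquad v=(1-p)^2/4 .$$
We start with general maps, weighted as in Lemma~\ref{lem:cut}.

\begin{lemma}\label{lem:maps}
The total weight of the maps on $\Su$ with $n$ edges is asymptotic to $g_{\Su}n^{\beta_h}$, locally uniformly in $p$, where
$$g_{\Su}=\frac{\epsilon_{\Su}}{8\sqrt\pi}\,p^{-3/2}(1-p)^{3(h-1)/2}.$$
Under this weighting, $(k(G)-pn)^2$ has mean $O(n)$ and $\diam(G)$ has mean $O(\sqrt n)$. If $h\ge1$, the face-width tends to infinity in probability.
\end{lemma}

\begin{proof}
Take a rooted map with a spanning tree of $i$ edges and with $j=n-i$ other edges. Walk around the tree, starting from the root. This encodes the pair by a plane tree with $i$ edges, the rooted one-vertex map obtained by contracting the tree, and a shuffle of the $2i$ edge sides with the $2j$ half-edges~\cite{Mullin,WL,BCR}. The total weight is therefore
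$$\frac1{4n}\sum_{i+j=n}\binom{2n}{2i}p^{2i}(1-p)^{2j}\cdot\frac{\binom{2i}{i}}{(i+1)4^i}\cdot\frac{\epsilon_j}{4^j}.$$
The first factor in the sum is the probability that a binomial variable with parameters $2n$ and $p$ equals $2i$. Even values have total probability $\frac12+o(1)$, and the values with $|i-pn|>\varepsilon n$ have exponentially small probability. With~\eqref{eq:onevertex}, this gives the estimate and the bound on $(k(G)-pn)^2$.

Given $i$, the tree is a uniform plane tree, whose mean height is $O(\sqrt i)$ (see~\cite{FS}). This bounds the diameter. The last assertion now follows from Lemma~\ref{lem:cut}.
\end{proof}

Let $M(z)$ count rooted planar maps with a spanning tree, the edgeless map included. Write $M=1+M_1+M_2$, where $M_1$ counts those whose root edge is in the tree. Let $g_0$ be the constant $g_{\Su}$ of the sphere. Lemma~\ref{lem:maps} and rerooting give
$$[M]=4g_0,\qquad [M_1]=p[M],\qquad [M_2]=(1-p)[M].$$
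A map has two corners per edge. Inserting planar maps in the corners thus replaces the edge weights by $\hat u=uzM^2$ and $\hat v=vzM^2$. Let $a_\rmm(z)$ and $b_\rmm(z)$ count joining and separating networks of maps with these edge weights.

The block of the root edge is a bridge, a loop, or the root edge together with a network. Hence
\begin{equation}\label{eq:rootblock}
M_1=\hat u\,(1+b_\rmm),\qquad M_2=\hat v\,(1+a_\rmm).
\end{equation}
For maps, parallel compositions are ordered. Exchanging the roles of $a$ and $b$ in~\eqref{eq:series}, the non-parallel networks are counted by $a/(1+b)^2$ and $b/(1+b)$. So at $(a,b)=(a_\rmm,b_\rmm)$ we have
\begin{equation}\label{eq:mapnet}
\frac{b}{1+b}=\hat v+\Sigma_a+4T_a,\qquad \frac{a}{(1+b)^2}=\hat u+\Sigma_b+4T_b .
\end{equation}
Equivalently, $\nabla\Psi^\rmm(a_\rmm,b_\rmm)=(\hat v,\hat u)$, where
$$\Psi^\rmm(a,b)=\frac{ab}{1+b}-\Sigma-4T .$$
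The combinatorial meaning of these series also gives
\begin{equation}\label{eq:domination}
\hat u+4T_b(a_\rmm,b_\rmm)\preceq a_\rmm\preceq \frac{M-1}{vz},\qquad \hat v+4T_a(a_\rmm,b_\rmm)\preceq b_\rmm\preceq \frac{M-1}{uz}.
\end{equation}

From now on $(a,b)$ denotes the point $(a_\rmm(1),b_\rmm(1))$, and all measures $\mu_F$ are taken at this point. Put $\mathbf y=(y_1,y_2)=(a_\rmm'(1),b_\rmm'(1))$. By~\eqref{eq:domination}, this vector and the Hessian $\nabla^2T(a,b)$ are finite. Differentiating~\eqref{eq:mapnet} gives
\begin{equation}\label{eq:hessmap}
\nabla^2\Psi^\rmm\,\mathbf y=(\hat v'(1),\hat u'(1))>0 .
\end{equation}

\begin{lemma}\label{lem:maptails}
The limits $[a_\rmm]$ and $[b_\rmm]$ exist and are positive. The vector
$$\mathbf c=\big[\nabla T(a_\rmm,b_\rmm)\big]-\nabla^2T(a,b)\,\big([a_\rmm],[b_\rmm]\big)$$
is well defined, and $\mathbf y\cdot\mathbf c=g_0$.
\end{lemma}

\begin{proof}
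Each of $M$, $1+a_\rmm$ and $1+b_\rmm$ counts sequences. For $M$, cut the walk around the tree whenever it is at the root vertex with no edge left half visited. So each of them has the form $1/(1-f)$ with $f\succeq0$ and $f(1)<1$, and has no zero in the closed unit disc. By~\eqref{eq:rootblock}, Theorem~\ref{thm:cnw} applies to $M$, $M_1/z$ and $M_2/z$. By~\eqref{eq:rootblock} and~\eqref{eq:mapnet}, all series in the statement are polynomials in $z$, in these three series and in their inverses. Thus the limits exist and obey the rules of differentiation. Positivity of $[a_\rmm]$ and $[b_\rmm]$ follows from~\eqref{eq:domination}.

Equation~\eqref{eq:mapnet} now gives $4\mathbf c=\nabla^2\Psi^\rmm\,([a_\rmm],[b_\rmm])-([\hat v],[\hat u])$. Evaluate everything at $z=1$, and put $\ell_1=1+2M'/M$ and $\ell_2=2[M]/M$. Then $(\hat v',\hat u')=\ell_1(\hat v,\hat u)$ and $([\hat v],[\hat u])=\ell_2(\hat v,\hat u)$. By~\eqref{eq:hessmap} and the symmetry of the Hessian,
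$$4\,\mathbf y\cdot\mathbf c=\ell_1\big(\hat v[a_\rmm]+\hat u[b_\rmm]\big)-\ell_2\big(\hat vy_1+\hat uy_2\big).$$
By~\eqref{eq:rootblock}, the two brackets equal $[M]-(M-1)\ell_2$ and $M'-(M-1)\ell_1$. Therefore $4\,\mathbf y\cdot\mathbf c=\ell_1[M]-\ell_2M'=[M]$.
\end{proof}

Let $(\xi,\eta)$ have probability generating functions $a_\rmm(z)/a$ and $b_\rmm(z)/b$. This pair has cubic tails, and we write $m_0$ for the corresponding value of $m$. Call a core with $N$ edges \emph{tame} if its diameter is at most $N^{3/4}$ and, when $h\geq1$, its face-width is at least $f_0$. We can now estimate the number of spanning trees in cores.

\begin{proposition}\label{prop:cores}
There is $\theta\in(0,1)$, depending only on $p$, such that for every $\Su$ the measure $\mu_{T^{\Su}}$ is regular with slope $\theta$, index $\beta_h$ and constant $g_{\Su}m_0^{\beta_h+1}$. The part of it that comes from cores which are not tame is negligible.
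\end{proposition}

\begin{proof}
If $h\ge1$, let $F=T^{\Su}$ and $\beta=\beta_h$. If $h=0$, then some coordinate of $\mathbf c$ is positive by Lemma~\ref{lem:maptails}. In that case let $F$ be the corresponding series $T_a$ or $T_b$, and let $\beta=-3$. In both cases
$$[z^n]F(a_\rmm,b_\rmm)=P_n^+(\mu_F)+P_n^-(\mu_F).$$
For $h\ge1$ the left-hand side counts the maps of face-width at least $3$, by Theorem~\ref{thm:topology}(i). For $h=0$ it counts certain rooted planar maps without their root edge, as in~\eqref{eq:domination}. Let $i$ be the number of tree edges of such an object. By Lemma~\ref{lem:maps}, the coefficient remains $O(n^\beta)$ when each weight is multiplied by $1+(i-pn)^2/n$.

We first show that $\mu_F$ is confined. Draw a joining or a separating network proportionally to its weight. By the inclusions behind~\eqref{eq:domination} and by Lemma~\ref{lem:maps}, its parameter $i-pn$ has second moment $O(\sum n\cdot n^{-3})<\infty$. Let $d_1$ and $d_2$ be the two means of this parameter, and put $D(\bk)=d_1k+d_2l$.

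Fix a box $Q$ at scale $N$ with centre $\bk_0$. For $\bk\in Q$, draw $k$ joining and $l$ separating networks independently. By Lemma~\ref{lem:sums}(b) and Chebyshev's inequality, with probability at least $\frac12$ their totals satisfy
\begin{equation}\label{eq:typical}
|n-L(\bk_0)|\le C\omega_N,\qquad |i-pn-D(\bk)|\le C\sqrt N .
\end{equation}
Summing the bound of the first paragraph over these $O(\omega_N)$ values of $n$, we get
\begin{equation}\label{eq:boxbound}
\mu_F\{\bk\in Q:|D(\bk)|\ge d\}\le\frac{C\omega_NN^\beta}{1+d^2/N}.
\end{equation}

The form $D$ is not zero. Indeed, $ad_1$ and $bd_2$ are the images of $a_\rmm$ and $b_\rmm$ under the derivation $(1-p)u\partial_u-pv\partial_v$. If both vanished, then so would the images of $\hat u$ and $\hat v$, by~\eqref{eq:mapnet}, and that of $M$, by~\eqref{eq:rootblock}. This contradicts $\hat u=uzM^2$.

Summing~\eqref{eq:boxbound} over boxes thus gives $\mu_F\{N\le|\bk|\le2N\}=O(N^{\beta+1})$. This is the only property of the measure used in the proof of Proposition~\ref{prop:transfer}(iii). It follows that
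\begin{equation}\label{eq:mainpart}
P_n^+(\mu_F)\sim g\,n^\beta\qquad\text{with }g>0 .
\end{equation}
Here $g=g_{\Su}$ if $h\geq1$, by Lemma~\ref{lem:maps}, and $g$ is the chosen coordinate of $\mathbf c$ if $h=0$.

Suppose that $d_1d_2\ge0$. Then $|D(\bk)|\ge|\bk|/C$ for large $\bk$ in the cone, so every box has mass $O(\omega_NN^{\beta-1})$. A strip on which $L$ varies by $\omega_n$ meets $O(n/\omega_n)$ of the relevant boxes. By Lemma~\ref{lem:sums}(b) we would get $P_n^+(\mu_F)=O(n^\beta/\omega_n)$, contradicting~\eqref{eq:mainpart}. Hence $D(\bk)$ is a non-zero multiple of $k-\theta|\bk|$ for some $\theta\in(0,1)$, and~\eqref{eq:boxbound} says that $\mu_F$ is confined.

By~\eqref{eq:mainpart} and Proposition~\ref{prop:transfer}(i), $\mu_F$ is regular. For $h\ge1$ its constant is the stated one. For $h=0$ we deduce that $\mu_T$ is regular with index $-4$ and some constant $c$. Proposition~\ref{prop:transfer}, applied to $T_a$ and $T_b$, gives $\mathbf c=c\,m_0^2\,(\theta/a,(1-\theta)/b)$. So $g_0=\mathbf y\cdot\mathbf c=c\,m_0^3$, as claimed.

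Finally, restrict $F$ to the cores in a box that are not tame, and use~\eqref{eq:typical} again. Substitution does not decrease the distances between vertices of the core, and it preserves the face-width. The resulting maps therefore have diameter more than $N^{3/4}$ or face-width less than $f_0$. By Lemma~\ref{lem:maps} their weight is $o(n^\beta)$ for each $n$ in the window. So these cores have mass $o(\omega_NN^\beta)$.
\end{proof}

\section{Spanning trees in planar graphs}\label{sec:planar}

We turn to labelled graphs. Let $a_\rmg(x)$ and $b_\rmg(x)$ count joining and separating networks. A network with $j$ labelled vertices has weight $x^{j+1}/j!$ in the first series and $x^j/j!$ in the second, so that $x$ marks the edges of the distinguished forest.

Put $U=\Sigma+2T$. A network is a non-empty unordered parallel composition of at most one edge and of networks counted by $U_a$ and $U_b$. In a joining network, either this edge is in the tree or exactly one of the other parts is joining. Hence, with $U_a$ and $U_b$ evaluated at $(a_\rmg,b_\rmg)$,
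\begin{equation}\label{eq:graphnet}
a_\rmg=(x+2U_b)\exp(U_a),\qquad b_\rmg=2\exp(U_a)-1 .
\end{equation}
Equivalently, $\nabla\Psi(a_\rmg,b_\rmg)=(\log2,\,x/2)$, where
\begin{equation}\label{eq:psi}
\Psi=a\log(1+b)-U=\Psi^\rmm+2T+a\,\psi(b),\qquad \psi(b)=\log(1+b)-\frac b{1+b}.
\end{equation}

Let $B(x)$ be the exponential generating function of 2-connected planar graphs with a spanning tree, the single edge included. Marking a tree edge and deleting it leaves a separating network without an edge between the poles, or just the two poles. So $xB'-B=x^2(1+b_\rmg)/4$, and therefore
\begin{equation}\label{eq:blocks}
B''(x)=\frac{1+b_\rmg(x)}2+\frac{x\,b_\rmg'(x)}4 .
\end{equation}
Since $\tau$ is multiplicative over blocks, the series $Y(z)$ of vertex-rooted connected planar graphs with a spanning tree satisfies
\begin{equation}\label{eq:connected}
Y=z\exp\big(B'(Y)\big).
\end{equation}

Using~\eqref{eq:series}, subtract the series networks from both sides of~\eqref{eq:graphnet}. This gives a system $(\tilde a,\tilde b)=\Phi(x,\tilde a,\tilde b)$ in which $\Phi$ has non-negative coefficients. Let $J$ be its Jacobian matrix with respect to $(\tilde a,\tilde b)$. The next lemma shows that the system reaches the singularity of $T$ before any branch point.

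\begin{lemma}\label{lem:critical}
There are $p\in(0,1)$ and $R>0$ such that $(a_\rmg(R),b_\rmg(R))$ is the point $(a,b)$ of Section~\ref{sec:maps}. At $x=R$ the spectral radius of $J$ is less than $1$, and $RB''(R)\le\frac12$.
\end{lemma}

\begin{proof}
By~\eqref{eq:mapnet} and~\eqref{eq:psi},
$$\Psi_a(a,b)=\hat v+2T_a+\psi(b),\qquad \Psi_b(a,b)=\hat u+2T_b+a\psi'(b)>0 .$$
These quantities are continuous in $p$, by~\eqref{eq:rootblock}, \eqref{eq:mapnet} and the uniformity in Lemma~\ref{lem:maps}.

As $p\to0$, the one-vertex maps alone give $\liminf M(1)\ge2$, so $\liminf\hat v\ge1$. Since $b/(1+b)\ge\hat v$, we get $b\to\infty$ and $\Psi_a\to\infty$. As $p\to1$, the trees alone give $\liminf\hat u\ge1$. Since
$$0<\hat u\le \frac a{(1+b)^2}-\frac{a^2}{1+a}\le\frac a{1+a},$$
we get $a\to\infty$ and $(1+b)^2\le1+1/a$. Hence $\Psi_a\le\log(1+b)\to0$. We can therefore choose $p$ with $\Psi_a=\log2$, and we put $R=2\Psi_b$. Then $(a,b)$ solves~\eqref{eq:graphnet} at $x=R$. In particular $b\ge1$.

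Put $(e_1,e_2)=\nabla^2\Psi\,\mathbf y$. The Hessians of $\Sigma$ and $T$ have non-negative entries. So the second coordinate of~\eqref{eq:hessmap} gives $2ay_2\le(1+b)y_1$. We have $\psi'=b/(1+b)^2$ and $\psi''=(1-b)/(1+b)^3$. By~\eqref{eq:hessmap} and~\eqref{eq:psi},
\begin{equation}\label{eq:gap}
e_1\ge\frac{b\,y_2}{(1+b)^2}>0,\qquad e_2\ge\psi'y_1+a\psi''y_2\ge\frac{y_1}{2(1+b)}>0 .
\end{equation}
The derivative of the right-hand sides of~\eqref{eq:graphnet} in the direction $\mathbf y$ is
$$\mathbf y-\big(ae_1+(1+b)e_2,\ (1+b)e_1\big).$$
In the coordinates $(\tilde a,\tilde b)$, the direction $\mathbf y$ becomes the vector $\tilde{\mathbf y}$ of derivatives of the series that count non-series networks of maps. This vector is positive, and we have just shown that $\tilde{\mathbf y}-J\tilde{\mathbf y}>0$. So the spectral radius of $J$ is less than $1$.

The generating functions are the limit of the iteration of $\Phi$ started at zero. Their value at $R$ is thus the least non-negative solution. Let $\boldsymbol\delta\ge0$ be the difference between our solution and the least one. Monotonicity of $J$ gives $\boldsymbol\delta\le J\boldsymbol\delta$, so $\boldsymbol\delta=0$. The derivative of the solution with respect to $x$ is $\sum_jJ^j\Phi_x$, which is finite at $R$.

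Write $\dot a=a_\rmg'(R)$ and $\dot b=b_\rmg'(R)$, so that $\nabla^2\Psi\,(\dot a,\dot b)=(0,\frac12)$. Multiplying by $\mathbf y$ gives $e_1\dot a+e_2\dot b=y_2/2$. By~\eqref{eq:gap}, $\dot a\le(1+b)^2/(2b)$. The second coordinate of the same equation gives $a\dot b\le(1+b)\dot a$. As $b\ge1$, we obtain $\dot b\le(1+b)^2/a$. Now put
$$\zeta=\frac{R(1+b)}2=(1+b)\Psi_b\le a-\frac{a^2(1+b)}{1+a}\le\frac{a(1-a)}{1+a}\le\min\Big\{a,\frac14\Big\}.$$
By~\eqref{eq:blocks}, $RB''(R)=\zeta+R^2\dot b/4\le\zeta+\zeta^2/a\le2\zeta\le\frac12$.
\end{proof}

We fix this value of $p$ for the rest of the paper, and we put
$$\rho=R\,e^{-B'(R)},\qquad A(z)=a_\rmg(Y(z)),\qquad \bA(z)=b_\rmg(Y(z)).$$
By Lemma~\ref{lem:critical}, the function $xe^{-B'(x)}$ has positive derivative on $[0,R]$. Hence $Y(\rho)=R$, $A(\rho)=a$ and $\bA(\rho)=b$, and the three first derivatives are finite at $\rho$. From now on $(\xi,\eta)$ is the pair with probability generating functions $A(\rho z)/a$ and $\bA(\rho z)/b$, and $m$ and $\sigma$ refer to this pair.

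\begin{lemma}\label{lem:graphtails}
The $n$-th coefficients of $A$, $\bA$ and $Y$ are each asymptotic to a positive multiple of $n^{-3}\rho^{-n}$. In particular, $(\xi,\eta)$ has cubic tails.
\end{lemma}

\begin{proof}
Let $\mathbf V(z)$ be the vector formed by $Y$, $B'(Y)$, $\tilde a_\rmg(Y)$, $\tilde b_\rmg(Y)$, and the first and second derivatives of $T$ at $(A,\bA)$. It is finite at $\rho$. Let $\cR$ be the set of series $H(\mathbf V(z))$, where $H$ has non-negative coefficients and converges in a neighbourhood of $\mathbf V(\rho)$.

The derivative of $(\tilde a_\rmg,\tilde b_\rmg)$ is $\sum_jJ^j\Phi_x$, and $Y'=e^{B'(Y)}\sum_j(YB''(Y))^j$. So Lemma~\ref{lem:critical} and~\eqref{eq:blocks} show that $Y'$, $A'$ and $\bA'$ lie in $\cR$. Let $\Theta_0,\dots,\Theta_3$ be the third derivatives of $T$ at $(A,\bA)$. By the chain rule, every $f\in\cR$ satisfies
\begin{equation}\label{eq:closure}
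f'=r+\sum_{i=0}^3r_i\Theta_i\qquad\text{with }r,r_i\in\cR .
\end{equation}

By Proposition~\ref{prop:cores}, the measure associated with $\Theta_i$ is regular with index $-1$ and some constant $\vartheta_i>0$. Its mass on $\{|\bk|\le y\}$ is therefore asymptotic to $\vartheta_i\log y$. Since $A'(\rho)$ and $\bA'(\rho)$ are positive and finite,
$$\Theta_i(z)\sim\vartheta_i\Lambda(z)\quad\text{as }z\uparrow\rho,\qquad\text{where }\Lambda(z)=\log\frac1{1-z/\rho}.$$
By~\eqref{eq:closure}, the quotients of $A''$, $\bA''$ and $Y''$ by $\Lambda$ have finite limits. These limits are positive, because $A\succeq2T_b(A,\bA)$, $\bA\succeq2T_a(A,\bA)$ and $Y\succeq z^2\bA/4$. Karamata's Tauberian theorem~\cite[Section XIII.5]{Feller} now gives the truncated second moments required for admissibility. Both $\xi$ and $\eta$ take the values $1$ and $2$, so the pair is admissible.

We may thus apply Proposition~\ref{prop:transfer} with $\beta=-1$, a case that does not require cubic tails. It gives $\rho^n[z^n]\Theta_i\sim\vartheta_i/n$.

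For $f\in\cR$, the sequence $\rho^n[z^n]f$ is summable. One application of~\eqref{eq:closure} shows that it is $O(1/n)$, and a second one that it is $O(n^{-2}\log n)$. Consequently
$$n\rho^n[z^n]f'\longrightarrow\sum_ir_i(\rho)\vartheta_i=\lim_{z\uparrow\rho}\frac{f'(z)}{\Lambda(z)}.$$
Taking $f=A',\bA',Y'$ finishes the proof.
\end{proof}

For every surface, define
\begin{equation}\label{eq:constant}
c_{\Su}=R\,g_{\Su}\,(m_0/m)^{\beta_h+1}.
\end{equation}
The induction on the genus will need the exact value of the constant on the sphere.

\begin{proposition}\label{prop:planar}
If $\Su$ is the sphere, then $w_n^{\Su}\sim c_{\Su}\,n^{-4}\rho^{-n}$.
\end{proposition}

\begin{proof}
Write $\langle f\rangle=\lim_{z\uparrow\rho}f''(z)/\Lambda(z)$. We have $w_n^{\Su}=[z^n]Y/n$, so the previous proof gives $w_n^{\Su}\sim\rho^2\langle Y\rangle n^{-4}\rho^{-n}$.

Let $c=g_0m_0^{-3}$ be the constant of $\mu_T$. The constant of $\partial_a^i\partial_b^{3-i}T$ is $c\,(\theta/a)^i((1-\theta)/b)^{3-i}$. Moreover, $\rho A'(\rho)=am_1$ and $\rho\bA'(\rho)=bm_2$. So the third derivative of $T$ at $(A,\bA)$ in the direction $(A',\bA')$ is asymptotic to $c\,(m/\rho)^3\Lambda$.

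Differentiate $\nabla\Psi(A,\bA)=(\log2,Y/2)$ twice, multiply by $(A',\bA')$, and use the symmetry of the Hessian. The only unbounded third derivatives of $\Psi$ come from the term $-2T$. With first derivatives taken at $\rho$, we get
$$Y'\langle\bA\rangle-\bA'\langle Y\rangle=4c\,(m/\rho)^3 .$$
Next, \eqref{eq:blocks} and~\eqref{eq:connected} give $Y'/Y=1/z+(1+\bA)Y'/2+Y\bA'/4$. Put $q=1/R-(1+b)/2$. This identity and its derivative yield
$$q\,Y'=\frac1\rho+\frac R4\,\bA',\qquad q\,\langle Y\rangle=\frac R4\,\langle\bA\rangle .$$
Eliminating $q$ gives $\langle Y\rangle/\rho=\frac R4\big(Y'\langle\bA\rangle-\bA'\langle Y\rangle\big)$. Hence $\rho^2\langle Y\rangle=Rc\,m^3=c_{\Su}$.
\end{proof}

To evaluate $\rho$, let $W_1$ and $W_2$ be independent variables with the semicircle law on $[-1,1]$. The formula in the proof of Lemma~\ref{lem:maps} gives
$$M(1)=\Ex\Big[\frac1{1-pW_1-(1-p)W_2}\Big],\qquad M_1(1)=\Ex\Big[\frac{pW_1}{1-pW_1-(1-p)W_2}\Big].$$
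Equations~\eqref{eq:rootblock} and~\eqref{eq:mapnet} then express $a$, $b$, $T_a$ and $T_b$ in terms of $p$. Solving $\Psi_a=\log2$ numerically gives $p\approx0.0688$, $a\approx0.0119$, $b\approx1.052$ and $R\approx0.01125$. Since $R(3+b)/4\le B'(R)\le R(1+b)/2$, we find $\rho\approx0.01112$.

\section{Spanning trees in graphs on a surface}\label{sec:surfaces}

A \emph{configuration} on $\Su$ is built from a core $K$ on $\Su$ and a spanning tree of $K$. We replace the tree edges by joining networks and the other edges by separating networks. Then we attach to every vertex a rooted connected planar graph with a spanning tree. The result is a connected labelled graph that embeds in $\Su$, together with a spanning tree.

Fix a vertex of $K$, and assign every other vertex of $K$ to the tree edge that leads from it towards the fixed one. This divides the configuration into \emph{pieces}. There is a root piece, counted by $Y$. There is one piece for each tree edge, counted by $A$, and one for each other edge, counted by $\bA$. The exponential generating function of configurations is therefore
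\begin{equation}\label{eq:config}
Y(z)\,T^{\Su}\big(A(z),\bA(z)\big).
\end{equation}

Let $\varepsilon>0$. Consider a configuration on $n$ vertices whose core has parameters $\bk$, and put $N=|\bk|$. We call it \emph{$\varepsilon$-good} if the following conditions hold:
\begin{itemize}
\item the core is tame and $L(\bk)>n/3$;
\item the root piece has at most $\varepsilon n$ vertices;
\item any set of at most $N^{3/4}$ other pieces has at most $\varepsilon n$ vertices in total.
\end{itemize}

\begin{lemma}\label{lem:good}
Let $\varepsilon$ be small and $n$ large. Then distinct $\varepsilon$-good configurations give distinct pairs of a graph and a spanning tree, and these graphs have diameter at most $4\varepsilon n$. The number of $\varepsilon$-good configurations is at least $(c_{\Su}-o(1))\,n^{\beta_h}\rho^{-n}n!$.

More precisely, let $I$ be an interval, and let $Z$ be a centred Gaussian of variance $\sigma^2/m^3$. The same lower bound, multiplied by $\Prob(Z\in I)$, holds for the $\varepsilon$-good configurations with $(N-n/m)/\omega_n\in I$.
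\end{lemma}

\begin{proof}
The core has at least $n/C$ vertices. Every other 3-connected component lies within one piece and its poles, so it has at most $\varepsilon n+2$ vertices. For small $\varepsilon$, the graph thus determines which component is the core. Its embedding is unique by Theorem~\ref{thm:topology}(iii) or by Whitney's theorem.

Any two vertices are joined by a path that goes through their own two pieces and through the pieces along a geodesic of the core. This path has length at most $3\varepsilon n+N^{3/4}+2\le4\varepsilon n$.

Fix the size $j$ of the root piece, and apply Propositions~\ref{prop:cores} and~\ref{prop:transfer}(i),(ii) to the remaining $n-j$ vertices. The configurations in question contribute at least
$$\rho^j[z^j]Y\cdot\big(g_{\Su}(m_0/m)^{\beta_h+1}\,\Prob(Z\in I)-o(1)\big)\,n^{\beta_h}\rho^{-n}$$
to the $n$-th coefficient of~\eqref{eq:config}. Sum over $j$, using Fatou's lemma and $Y(\rho)=R$.
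\end{proof}

It remains to prove a matching upper bound.

\begin{proof}[Proof of Theorems~\ref{thm:count} and~\ref{thm:structure}]
We prove by induction on $h$ that $w_n^{\Su}\sim c_{\Su}n^{\beta_h}\rho^{-n}$ and that Theorem~\ref{thm:structure} holds for $\Su$. It suffices to show that
\begin{equation}\label{eq:upper}
w_n^{\Su}\le(c_{\Su}+o(1))\,n^{\beta_h}\rho^{-n}.
\end{equation}
Indeed, Lemma~\ref{lem:good} then gives equality. It also shows that, for each small $\varepsilon$, all but a proportion $o(1)$ of the pairs come from $\varepsilon$-good configurations. This yields every assertion of Theorem~\ref{thm:structure}, with $\varsigma^2=\sigma^2/m^3$.

For $h=0$, inequality~\eqref{eq:upper} is Proposition~\ref{prop:planar}. Let $h\ge1$. Since the diameter is at most $n$, the induction hypothesis provides both assumptions of Lemma~\ref{lem:cut}. We divide $\cC_n^{\Su}$ into three classes.

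The graphs of Euler genus less than $h$ contribute $O(n^{\beta_h-3/2}\rho^{-n})$ to $w_n^{\Su}$. For each remaining graph choose an embedding in $\Su$, which is necessarily cellular. Those with face-width at most $2$ contribute $o(n^{\beta_h}\rho^{-n})$, by Lemma~\ref{lem:cut}.

By Theorem~\ref{thm:topology}(ii), all other graphs arise from configurations, so they contribute at most the $n$-th coefficient of~\eqref{eq:config}. We have $\beta_h\ge-5/2$, and the tails are cubic by Lemma~\ref{lem:graphtails}. Propositions~\ref{prop:cores} and~\ref{prop:transfer} therefore give
$$\rho^n[z^n]\,T^{\Su}(A,\bA)\sim g_{\Su}\,(m_0/m)^{\beta_h+1}\,n^{\beta_h}.$$
Since $\rho^j[z^j]Y=O(j^{-3})$, multiplication by $Y$ multiplies this estimate by $Y(\rho)=R$. This proves~\eqref{eq:upper}.

Finally, put $\lambda=m_0/m$. By~\eqref{eq:constant} and Lemma~\ref{lem:maps}, we have $c_{\Su}=c_0c_1^h\epsilon_{\Su}$ with
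\[
c_0=\frac{R}{8\sqrt\pi\,\lambda^3\,(p(1-p))^{3/2}},\qquad c_1=\big((1-p)\lambda\big)^{3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\Ex[X_n]=n!\,w_n^{\Su}/|\cC_n^{\Su}|$. Divide the estimate of Theorem~\ref{thm:count} by~\eqref{eq:uniform}. The exponent of $n$ is
$$\Big(\frac{3h}2-4\Big)-\Big(\frac{5h}4-\frac72\Big)=\frac{h-2}4=-\frac\chi4 .$$
The constants are $s_{\Su}=c_{\Su}/d_{\Su}$ and $\kappa=1/(\rho\gamma)\approx3.30$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concluding}

The exponents in~\eqref{eq:uniform} and in Theorem~\ref{thm:count} both have the form $(\gamma_{\mathrm{str}}-2)\chi/2-1$, with $\gamma_{\mathrm{str}}=-\frac12$ and $\gamma_{\mathrm{str}}=-1$ respectively. These are the values predicted in~\cite{KPZ} for random surfaces of central charge $0$ and $-2$. At the level of counting exponents, graphs weighted by spanning trees thus behave like tree-rooted maps on every surface, although no embedding is specified.

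Proposition~\ref{prop:cores} estimates the number of spanning trees in 3-connected maps only on average over windows of width $\sqrt{N\log N}$. This is all that the passage to connected graphs requires. It would be interesting to have pointwise estimates on every surface, and also to let the genus grow with $n$.

We do not treat the limit law of $X_n$ or its higher moments. For series-parallel graphs the second moment is accessible~\cite{ER}. On a surface, our method would need as input the asymptotic number of maps that carry two independent spanning trees, and we know of no such estimate even on the sphere.

\begin{thebibliography}{99}

\bibitem{AB} L.~Addario-Berry. A probabilistic approach to block sizes in random maps. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 16, 2019.

\bibitem{AFS} M.~Albenque, \'E.~Fusy, and Z.~Salvy. Phase transition for tree-rooted maps. In \emph{AofA 2024}, LIPIcs 302, 2024.

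\bibitem{BCR} E.~A. Bender, E.~R. Canfield, and R.~W. Robinson. The asymptotic number of tree-rooted maps on a surface. \emph{J. Combin. Theory Ser. A}, 48, 1988.

\bibitem{BG} E.~A. Bender and Z.~Gao. Asymptotic enumeration of labelled graphs by genus. \emph{Electron. J. Combin.}, 18, 2011.

\bibitem{BGRW} E.~A. Bender, Z.~Gao, L.~B. Richmond, and N.~C. Wormald. Asymptotic properties of rooted 3-connected maps on surfaces. \emph{J. Austral. Math. Soc. Ser. A}, 60, 1996.

\bibitem{BC} O.~Bernardi and G.~Chapuy. Counting unicellular maps on non-orientable surfaces. \emph{Adv. in Appl. Math.}, 47, 2011.

\bibitem{CFGMN} G.~Chapuy, \'E.~Fusy, O.~Gim\'enez, B.~Mohar, and M.~Noy. Asymptotic enumeration and limit laws for graphs of fixed genus. \emph{J. Combin. Theory Ser. A}, 118, 2011.

\bibitem{CNW} J.~Chover, P.~Ney, and S.~Wainger. Functions of probability measures. \emph{J. Analyse Math.}, 26, 1973.

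\bibitem{ER} J.~Ehrenm\"uller and J.~Ru\'e. Spanning trees in random series-parallel graphs. arXiv:1503.01922, 2015.

\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}. Wiley, second edition, 1971.

\bibitem{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{GN} O.~Gim\'enez and M.~Noy. Asymptotic enumeration and limit laws of planar graphs. \emph{J. Amer. Math. Soc.}, 22, 2009.

\bibitem{IL} I.~A. Ibragimov and Yu.~V. Linnik. \emph{Independent and Stationary Sequences of Random Variables}. Wolters-Noordhoff, 1971.

\bibitem{KPZ} V.~G. Knizhnik, A.~M. Polyakov, and A.~B. Zamolodchikov. Fractal structure of 2d-quantum gravity. \emph{Modern Phys. Lett. A}, 3, 1988.

\bibitem{MT} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{Mullin} R.~C. Mullin. On the enumeration of tree-rooted maps. \emph{Canad. J. Math.}, 19, 1967.

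\bibitem{RV} N.~Robertson and R.~Vitray. Representativity of surface embeddings. In \emph{Paths, Flows, and VLSI-Layout}. Springer, 1990.

\bibitem{ST} P.~D. Seymour and R.~Thomas. Uniqueness of highly representative surface embeddings. \emph{J. Graph Theory}, 23, 1996.

\bibitem{Stufler} B.~Stufler. Local convergence of random planar graphs. \emph{J. Eur. Math. Soc.}, 25, 2023.

\bibitem{WL} T.~R.~S. Walsh and A.~B. Lehman. Counting rooted maps by genus II. \emph{J. Combin. Theory Ser. B}, 13, 1972.

\end{thebibliography}

\end{document}
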